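\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}{Question}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}
\def\PP{\mathbb P}\def\C{\mathcal C}\def\T{\mathcal T}
\def\SS{\mathfrak S}\def\ep{\epsilon}\def\ii{\mathrm i}

\begin{document}
\title{Multiple recurrence along consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the $n$-th prime. We show that every set of integers of positive upper density contains patterns
$$x,\ x+n,\ \ldots,\ x+kn,\qquad x+(p_n-1),\ \ldots,\ x+k(p_n-1)$$
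for a set of $n$ of positive lower density. The underlying recurrence theorem allows polynomials in $p_n-1$. It needs no commutativity between the two groups of iterates if the first group has zero entropy. We also answer a question of Pan by extending the Maynard--Tao theorem to the sets of large returns of Bergelson, Host and Kra.
\end{abstract}
\maketitle

\section{Introduction}

This section contains the background, the main results and two conjectures. Throughout, $\PP=\{p_1<p_2<\cdots\}$ is the set of primes. Transformations and actions on a Lebesgue probability space $(X,\mu)$ are invertible and preserve $\mu$. A {\em polynomial} $Q:\Z\to\Z^r$ has integer coefficients.

\subsection{Motivation}
The multidimensional polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL} remains true when the parameter is restricted to $\PP-1$. This is due to Frantzikinakis, Host and Kra \cite{FHK}, after special cases in \cite{WZ,BLZ}. Such results concern the primes as a set. We study two questions which involve their order.

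The first is about neighbouring primes. Bergelson, Host and Kra \cite{BHK} showed that if $T$ is ergodic and $l\le3$, then the inequality
\begin{equation}\label{large}
\mu(A\cap T^{-m}A\cap\cdots\cap T^{-lm}A)>\mu(A)^{l+1}-\ep
\end{equation}
holds for a syndetic set of $m$, and that this fails for $l\ge4$. Donoso, Le, Moreira and Sun \cite{DLMS} obtained \eqref{large} for $l\le 3$ and $m=p-1$, for a positive proportion of primes $p$. For $l=1$, Pan \cite{Pan} proved that these primes satisfy the Maynard--Tao theorem \cite{May1}: they contain infinitely many strings of $k$ consecutive primes of bounded diameter. He ended his paper with the following question.

\begin{ques}[Pan]\label{q1}
Does the same hold for $l=2$ and $l=3$?
\end{ques}

Shao and Ter\"av\"ainen \cite{ST} have since found bounded gaps between primes in polynomial Bohr sets, and Bienvenu, Shao and Ter\"av\"ainen \cite{BST} have solved linear systems in primes with bounded gaps.

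The second question couples a prime with its index. Patterns $x,x+n,x+a_n$ are known to occur in dense sets when $a_n$ is a polynomial vanishing at $0$ \cite{BL}, or a suitable sparse random sequence \cite{FLW}. For nonlinear polynomials, Frantzikinakis and Host \cite{FH} proved recurrence for $T^n$ and $S^{a_n}$ without commutativity, provided that $T$ has zero entropy. Huang, Shao and Ye \cite{HSY} proved a topological analogue with no entropy assumption.

\begin{ques}\label{q2}
Does every set of positive upper density contain a pattern $x,\ x+n,\ x+p_n-1$?
\end{ques}

We know of no earlier result on Question \ref{q2}. The usual comparison of the von Mangoldt function with the constant $1$ does not apply, because it gives no information on the index $n=\pi(p_n)$. We answer both questions affirmatively.

\subsection{Main results}
Let $T_1,\ldots,T_\kappa$ be commuting transformations of $(X,\mu)$, and let $S=(S^v)_{v\in\Z^r}$ be an action on the same space. We consider two hypotheses:
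\begin{itemize}
\item[(I)] every $T_i$ commutes with $S$;
\item[(II)] every $T_i$ has zero entropy.
\end{itemize}

\begin{thm}\label{thmA}
Assume {\rm(I)} or {\rm(II)}. Let $Q_1,\ldots,Q_l:\Z\to\Z^r$ be polynomials of degree at most $d$ vanishing at $0$, and let $\mu(A)>0$. There is $c=c(\mu(A),\kappa,l,d)>0$ such that the set of $n$ with
$$\mu\Big(A\cap\bigcap_{i=1}^\kappa T_i^{-n}A\cap\bigcap_{i=1}^l S^{-Q_i(p_n-1)}A\Big)>c$$
has positive lower density. If $\kappa=l=r=1$ and $Q_1(m)=m$, then $c$ can be any number less than $\mu(A)^3$.
\end{thm}

Furstenberg's correspondence principle gives the answer to Question \ref{q2}.

\begin{cor}
Let $E\subset\Z^r$ have positive upper Banach density, let $v_1,\ldots,v_\kappa\in\Z^r$, and let $Q_1,\ldots,Q_l$ be as above. For a set of $n$ of positive lower density there is $x\in E$ such that all the points $x+nv_i$ and $x+Q_i(p_n-1)$ lie in $E$.
\end{cor}

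Say that a set $\mathcal N\subset\N$ is {\em $k$-rich} if it has positive lower density and, for some $C$, infinitely many $n\in\mathcal N$ satisfy $p_{n+k}-p_{n+1}\le C$. The next theorem answers Question \ref{q1}.

\begin{thm}\label{thmB}
Let $T$ be ergodic, $\mu(A)>0$, $\ep>0$, $l\in\{2,3\}$ and $k\ge2$. The set of $n$ such that \eqref{large} holds for each of $m=p_{n+1}-1,\ldots,p_{n+k}-1$ is $k$-rich.
\end{thm}

Some remarks are in order.
\begin{enumerate}
\item One cannot drop both (I) and (II) in Theorem \ref{thmA}, by \cite[Proposition 1.4]{FH}.
\item The bound $\mu(A)^3$ is optimal, as Bernoulli shifts show.
\item The proofs work equally for $p_n+1$. Finite rotations rule out every other shift.
\end{enumerate}

\subsection{More about the main results}
For arbitrary polynomial patterns, all the primes of a string can be made to recur at once.

\begin{thm}\label{thmC}
Let $S$, $Q_1,\ldots,Q_l$ and $A$ be as in Theorem \ref{thmA}. There is $c=c(\mu(A),l,d)>0$ such that for every $k\ge2$ the set of $n$ with
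$$\mu\Big(A\cap\bigcap_{j=1}^k\bigcap_{i=1}^l S^{-Q_i(p_{n+j}-1)}A\Big)>c^k$$
is $k$-rich.
\end{thm}

Finite rotations recover Shiu's theorem \cite{Shiu} on strings of primes congruent to $1$. We also get a counterpart for primes of the main theorem of \cite{HSY}, in which linear polynomials are now allowed.

\begin{cor}\label{corTop}
Let $T$ be a minimal homeomorphism of a compact metric space $X$. There is a residual set $X_0\subset X$ with the following property. For every $x\in X_0$, all polynomials $q_1,\ldots,q_l:\Z\to\Z$ vanishing at $0$, every minimal system $(Z,S)$ and every $z\in Z$, there are $n_i\to\infty$ with $S^{n_i}z\to z$ and $T^{q_j(p_{n_i}-1)}x\to x$ for $1\le j\le l$.
\end{cor}

On convergence we have only a partial result.

\begin{thm}\label{thmD}
Assume {\rm(I)} or {\rm(II)}, with $r=1$. If $f_1,\ldots,f_\kappa,g\in L^\infty(\mu)$ and $g$ is orthogonal to all eigenfunctions of $S$, then
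$$\frac1N\sum_{n=1}^N f_1(T_1^nx)\cdots f_\kappa(T_\kappa^nx)\,g(S^{p_n}x)\longrightarrow0\quad\text{in }L^2(\mu).$$
In particular these averages converge for all bounded $g$ if $S$ is weakly mixing.
\end{thm}

\subsection{Ideas of the proofs}
We start from the idea of Huang, Shao and Ye \cite{HSY}, whose ergodic precursor is in \cite{FH}. Regard the orbit along the sparse sequence as a point of a shift space. Show that, up to a small error, it is a Bernoulli sequence over a structured part. Then use the disjointness of Bernoulli systems from the linear iterates. No information on the position $n$ is needed, and this is what makes the idea suitable for $n=\pi(p_n)$.

\begin{exam}
Let $\alpha,\beta\in\R$. By Pan's theorem there are arbitrarily long strings of consecutive primes $p$ with $\|(p-1)\beta\|<\ep$. The set of $n$ with $\|n\alpha\|<\ep$ is syndetic. So a long string contains some $p_n$ satisfying both inequalities, wherever the string happens to lie.
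\end{exam}

In general, let $G_m$ be the indicator function of $A\cap\bigcap_iS^{-Q_i(m)}A$. We find many $n$ for which $G_{p_{n+1}-1},\ldots,G_{p_{n+k}-1}$ behave like conditionally independent variables with a common conditional mean. In \cite{HSY} the independence comes from a saturation theorem, applied to the shifts of a polynomial. That is not available here: the sieve produces primes in a prescribed tuple, but does not say which members are prime. So we use Ramsey's theorem to find tuples in which {\em every} subfamily is almost independent, in the spirit of Aldous's subsequence principle \cite{Al}. This property is detected by correlation sequences of bounded complexity. It can be imposed in the sieve, because Maynard's weights, restricted to a prime value of one of the forms, turn out to be Gowers uniform.

\subsection{Some conjectures}
Our method does not reach the following statements.

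\begin{conj}
The averages in Theorem \ref{thmD} converge for all $g\in L^\infty(\mu)$.
\end{conj}

\begin{conj}
Every set of positive upper density contains a pattern $x,\ x+n^2,\ x+p_n-1$.
\end{conj}

\subsection*{Organization of the paper}
Section 2 collects known results. The two main tools, disjointness and a sieve weighted by correlation sequences, are developed in Sections 3 and 4. The main results are proved in Section 5. A divisor sum computation is left to the Appendix.

\section{Preliminaries}

We write $[M]=\{1,\ldots,M\}$, $I=\{N+1,\ldots,2N\}$, and $\E$ for an average over a finite set. The functions of M\"obius, Euler and von Mangoldt are $\tilde\mu$, $\varphi$ and $\Lambda$, and $\tau$ is the divisor function. Functions on $X$ are real valued.

\subsection{Multiple ergodic averages}

\begin{thm}\label{erg}
\begin{enumerate}
\item {\rm\cite{Wal}} For a $\Z^r$-action $S$, polynomials $Q_i$ and bounded $f_i$, the averages $\E_{t\in[N]}\prod_if_i\circ S^{Q_i(t)}$ converge in $L^2$. Hence the averages over $t\in I$ converge to the same limit.
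\item {\rm\cite{Au}} For commuting $T_i$ and bounded $f_i$, the averages $\E_{j\in[k]}\prod_if_i\circ T_i^{n+j}$ converge in $L^2$ as $k\to\infty$, uniformly in $n\in\Z$, to a limit independent of $n$.
\item {\rm\cite{BL}, \cite[Theorem 4.1]{FHK}} There is $c(\delta,l,d)>0$ such that
$$\lim_{N\to\infty}\E_{t\in I}\,\mu\Big(A\cap\bigcap_{i=1}^lS^{-Q_i(t)}A\Big)\ge c(\delta,l,d)$$
whenever $\mu(A)\ge\delta$ and the $Q_i$ have degree at most $d$ and vanish at $0$.
\item {\rm\cite[Lemma 1.6]{Chu}} For any sub-$\sigma$-algebras $\mathcal A,\mathcal B$ we have $\int_A\E(1_A|\mathcal A)\E(1_A|\mathcal B)\,d\mu\ge\mu(A)^3$.
\end{enumerate}
\end{thm}

In (3) the constant is independent of the coefficients of the $Q_i$. Indeed, $S^{Q_i(t)}=\prod_{e=1}^dU_{i,e}^{t^e}$ with commuting $U_{i,e}$, so one fixed family of polynomials suffices.

\begin{thm}\label{bhk}
Let $T$ be ergodic, $l\in\{2,3\}$ and $\ep>0$, and let $c(m)$ be the left side of \eqref{large}.
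\begin{enumerate}
\item {\rm\cite[Theorem 1.9]{BHK}} We have $c(m)=\Psi(a^my)+e_1(m)+e_2(m)$, where $\Psi$ is continuous on a minimal nilsystem $(Y,a)$, $y\in Y$, $|e_1|\le\ep$, and $e_2$ tends to $0$ in uniform density.
\item {\rm\cite[Theorem C]{Fr}} For every $q\in\N$ the set $\{t:c(qt)>\mu(A)^{l+1}-\ep\}$ is syndetic.
\end{enumerate}
\end{thm}

\subsection{Gowers norms and correlation sequences}
For a real function $a$ on $I$, extended by zero, put
$$\|a\|_s^{2^s}=N^{-s-1}\sum_{t\in\Z,\ h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}a(t+\omega\cdot h).$$
Up to constants depending on $s$ this is the Gowers $U^s$ norm on an interval, and $\|a\|_s\ll_s\|a\|_{s+1}$.

Let $\C(D,d)$ be the class of sequences
$$c(t)=\int\prod_{i=1}^Df_i\circ U^{P_i(t)}\,d\nu .$$
Here $U$ is an action of some $\Z^r$ on some probability space, $|f_i|\le1$, and the $P_i$ are polynomials of degree at most $d$. Taking product systems shows that {\em $\C(D,d)$ is closed under multiplication}. The next lemma is a variant of \cite[Lemma 3.5]{FHK}.

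\begin{lem}\label{pet}
There are $s\ge2$ and $C_0$, depending only on $D$ and $d$, such that $|\E_{t\in I}a(t)c(t)|\le C_0\|a\|_s$ for all $a:I\to\R$ and $c\in\C(D,d)$.
\end{lem}

\begin{proof}
The type of $(P_i)$ is $(w_d,\ldots,w_1)$, where $w_e$ is the number of distinct leading coefficients among the $P_i$ of degree $e$. We use induction on the type in lexicographic order, for all $D$ at once. For type zero $c$ is constant, and $|\E a|=\|a\|_1$.

Otherwise let $P_1$ be nonconstant of least degree, and let $v_t$ be the product of the factors with $P_i$ nonconstant. By the Cauchy--Schwarz inequality,
$$|\E_ta(t)c(t)|^2\le\|\E_ta(t)v_t\|_2^2=\frac1N\sum_{|h|<N}\E_t\,a(t+h)a(t)\int v_{t+h}v_t\,d\nu .$$
Compose the integrand with $U^{-P_1(t)}$. The integral becomes a sequence in $\C(2D,d)$ with polynomials $P_i(t+h)-P_1(t)$ and $P_i(t)-P_1(t)$. Its type is smaller, since $w_e$ is unchanged for $e>\deg P_1$ and drops by one for $e=\deg P_1$. Only finitely many types can occur, so by induction there is a single $s'$ for which the right side is
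$$\ll\frac1N\sum_{|h|<N}\|a(\cdot+h)a\|_{s'}\ll\|a\|_{s'+1}^2 .$$
The last step is H\"older's inequality.
\end{proof}

\subsection{Nilsequences and primes}
In this subsection a nilmanifold is $G/\Gamma$ with $G$ connected and simply connected. We need the inverse theorem of Green, Tao and Ziegler \cite{GTZ} in the relative form of Dodos and Kanellopoulos.

\begin{thm}[{\cite[Theorem 5.1]{DK}}]\label{inverse}
For $s\ge2$ and $\delta>0$ there are $\eta,c,C>0$ and a finite family of $(s-1)$-step nilmanifolds with the following property. If $|g|\le\nu$ on $I$, $\|\nu-1\|_{2s}\le\eta$ and $\|g\|_s\ge\delta$, then
$$|\E_{t\in I}\,g(t)\Psi(a^ty)|\ge c$$
for some $G/\Gamma$ in the family, $a\in G$, $y\in G/\Gamma$, and $\Psi$ with $|\Psi|\le1$ and Lipschitz constant at most $C$.
\end{thm}

To match the formulation in \cite{DK}, embed $I$ in a cyclic group of prime order between $20N$ and $40N$, and put $\nu=1$ outside $I$.

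Let $\Psi_s(\Delta,\log x)$ be the class of polynomial nilsequences of degree at most $s$ and Lipschitz norm at most $1$, on nilmanifolds of dimension at most $\Delta$ with a $(\log x)$-rational Mal'cev basis.

\begin{thm}[{\cite[Theorem 1.3]{ST}}]\label{bv}
For all $s,\Delta,E\ge3$ there is $C$ such that, with $z=(\log x)^C$ and $P=\prod_{p\le z}p$,
$$\sum_{q\le x^{1/5}}\mathcal E(q)\ll\frac x{(\log x)^E},$$
where
$$\mathcal E(q)=\max_{(b,q)=1}\ \sup_{\psi\in\Psi_s(\Delta,\log x)}\Big|\sum_{\substack{n\le x\\ n\equiv b\ (q)}}\Big(\Lambda(n)-\frac{qP}{\varphi(qP)}1_{(n,P)=1}\Big)\psi(n)\Big|.$$
\end{thm}

Necessarily $C\ge E$. To see this, take $q=1$ and let $\psi(n)$ be a constant multiple of $\exp(2\pi\ii n/p)$, with $p\in(z,2z]$ prime. The Siegel--Walfisz theorem and the fundamental lemma of the sieve give $\mathcal E(1)\gg x/z$.

\section{Bernoulli families and disjointness}

In this section we prove finite versions of the two dynamical steps: finding a Bernoulli sequence, and showing that it is disjoint from the linear iterates. Let $\T$ be a finite set of transformations of $(X,\mu)$ containing the identity, and let $k\ge2$.

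\subsection{Homogeneous families}

\begin{de}
Functions $\xi_1,\ldots,\xi_k:X\to[-1,1]$ are {\em $(\T,\eta)$-Bernoulli} if
$$\Big|\int\prod_{j\in J}\xi_j\circ R_j\,d\mu\Big|\le\eta$$
for all nonempty $J\subset[k]$ and all $R_j\in\T$.

Functions $g_h:X\to[0,1]$, indexed by a finite set $H\subset\Z$, are {\em $(k,\T,\eta)$-homogeneous} if for all $\rho\le k$ and $R_1,\ldots,R_\rho\in\T$ the numbers
\begin{equation}\label{hom}
\int\prod_{a=1}^\rho g_{h_a}\circ R_a\,d\mu\qquad(h_1<\cdots<h_\rho\text{ in }H)
\end{equation}
differ from one another by at most $\eta$.
\end{de}

\begin{lem}\label{exch}
For $k\ge2$ and $\eta>0$ there are $\eta'>0$ and $K_1$ with the following property. Let $(g_h)_{h\in H}$ be $(k,\T,\eta')$-homogeneous with $|H|\ge K_1$, and put $\bar g=\E_{h\in H}g_h$. Then for all distinct $h_1,\ldots,h_k\in H$ the functions $g_{h_j}-\bar g$ are $(\T,\eta)$-Bernoulli, and $\int\prod_jg_{h_j}\,d\mu\ge\int\bar g^k\,d\mu-\eta$.
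\end{lem}

\begin{proof}
Choose blocks $H_1<\cdots<H_k$ in $H$ of size $b=\lfloor|H|/k\rfloor$. Let $\bar g_a$ be the average of $g_h$ over $H_a$, and put $\beta=(\eta'+1/b)^{1/2}$. The inner products $\langle g_h,g_{h'}\rangle$ with $h\ne h'$ agree up to $\eta'$. Expanding the square gives $\|\bar g_a-\bar g\|_2\ll\beta$.

We claim that for distinct $h_1,\ldots,h_\rho\in H$ with $\rho\le k$,
\begin{equation}\label{claim}
\int\prod_{a=1}^\rho g_{h_a}\circ R_a\,d\mu=\int\prod_{a=1}^\rho\bar g\circ R_a\,d\mu+O_k(\beta).
\end{equation}
After relabelling, $h_1<\cdots<h_\rho$. By homogeneity we may replace each $h_a$ by any element of $H_a$, at a total cost of $\eta'$. Averaging over these choices replaces $g_{h_a}$ by $\bar g_a$, and \eqref{claim} follows.

Formula \eqref{claim} remains true if some of the $g_{h_a}$ on the left are replaced by $\bar g$. Indeed, we can expand each $\bar g$ as an average, and the resulting indices are distinct with probability $1-O_k(1/b)$. Now multiply out $\prod_a(g_{h_a}-\bar g)\circ R_a$. The $2^\rho$ main terms cancel, and $O_k(\beta)$ remains. The last assertion is a case of \eqref{claim}.
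\end{proof}

\subsection{Disjointness}
Let $T_1,\ldots,T_\kappa$ commute. Under (I) put $\T_k=\{T_1^{-v_1}\cdots T_\kappa^{-v_\kappa}:0\le v_i\le k\}$, and under (II) put $\T_k=\{\mathrm{id}\}$. In both cases the elements of $\T_k$ commute with $S$.

\begin{lem}\label{disj}
Assume {\rm(I)} or {\rm(II)}. Let $A_1,\ldots,A_\kappa\subset X$ be measurable and $\ep>0$. For every large $k$ there is $\eta>0$ with the following property. If $A_0\subset X$ is measurable, $F_n=1_{A_0}\prod_{i=1}^\kappa1_{A_i}\circ T_i^n$, and $\xi_1,\ldots,\xi_k$ are $(\T_k,\eta)$-Bernoulli, then
$$\Big|\E_{j\in[k]}\int F_{n+j}\,\xi_j\,d\mu\Big|\le\ep\qquad\text{for all }n\in\Z .$$
\end{lem}

\begin{proof}
{\em Case} (I). Put $T_0=\mathrm{id}$, $m=\kappa+1$ and $b=\lfloor\sqrt k\rfloor$. With an error $O(mb/k)$, we may replace the average over $j\in[k]$ by the average over $j=u+j_0+\cdots+j_\kappa$, where $0\le u\le k-mb$ and $j_i\in[b]$.

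Fix $u$ and compose the integrand with $\prod_iT_i^{-j_i}$. The factor coming from $A_i$ then does not depend on $j_i$. Apply the Cauchy--Schwarz inequality in each of $j_0,\ldots,j_\kappa$ at each point of $X$, and then Jensen's inequality. The $2^m$-th power of the average is at most
$$\E_{j^0,j^1\in[b]^m}\int\prod_{\omega\in\{0,1\}^m}\xi_{u+\sum_ij_i^{\omega_i}}\circ\prod_iT_i^{-j_i^{\omega_i}}\,d\mu .$$
The $2^m$ indices are distinct except for a proportion at most $4^m/b$ of the pairs $(j^0,j^1)$. So this expression is at most $\eta+4^m/b$. Take $k$ large and $\eta=1/k$.

{\em Case} (II). Code a point $x$ by the word $w(x)=(F_{n+j}(x))_{j\in[k]}\in\{0,1\}^k$. Its entropy satisfies
$$H(w)\le\log2+\sum_{i=1}^\kappa H\Big(\bigvee_{j=1}^kT_i^{-j}\{A_i,X\setminus A_i\}\Big)=o(k),$$
uniformly in $n$ and $A_0$. Let $\eta=2^{-k}$ and $|\lambda|\le1/2$. For $v\in\{0,1\}^k$ put $Z_v=\lambda\sum_jv_j\xi_j$. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$,
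$$\int e^{Z_v}d\mu\le e^{k\lambda^2}\int\prod_{j}(1+\lambda v_j\xi_j)\,d\mu\le2e^{k\lambda^2}.$$
Let $\pi_v=\mu(w=v)$. By Jensen's inequality,
$$\int Z_{w(x)}(x)\,d\mu-H(w)\le\log\int\pi_{w(x)}e^{Z_{w(x)}(x)}d\mu\le\log\sum_v\pi_v\int e^{Z_v}d\mu\le k\lambda^2+\log2 .$$
Using both signs of $\lambda$, we see that the average in the lemma is at most $|\lambda|+o(1)/|\lambda|$ in absolute value. Take $|\lambda|$ small and then $k$ large.
\end{proof}

\section{A sieve weighted by correlation sequences}

In this section we find strings of consecutive primes under a side condition given by correlation sequences. We write $\E_H$ for the average over the $K$-element subsets $H$ of $[M]$.

\begin{thm}\label{sieve}
Let $k,D,d\in\N$. There is $K_0$ such that for every $K\ge K_0$, every continuous $\Xi:[-1,1]^m\to[0,1]$, every $\delta>0$ and every sufficiently large integer $w$, there are $\ep_0,c_0\in(0,1)$ and $N_0$ with the following property.

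Let $W=w!$, $N\ge N_0$ and $K\le M\le\ep_0\log N$. For each $H$ let $\Phi_H=\Xi(c_{H,1},\ldots,c_{H,m})$ with $c_{H,i}\in\C(D,d)$, and suppose that
$$\E_H\E_{t\in I}\Phi_H(t)\ge\delta .$$
Then for at least $c_0N(M/\log N)^K$ values of $t\in I$ there is $H$ such that $\Phi_H(t)>0$ and the first $k$ primes exceeding $Wt+1$ lie in $\{W(t+h)+1:h\in H\}$.
\end{thm}

It is essential below that $K_0$ does not depend on $\Xi$ or $m$. Averaging over tuples to obtain a positive proportion of primes goes back to \cite{GPY,May2}.

\subsection{Divisor sums}
In this section $o(1)$ refers to $N\to\infty$ with $w$ fixed. Put $B=\frac{\varphi(W)}W\log N$. Fix $C\ge3$ and let $z=(\log 3WN)^C$. For smooth compactly supported $F:[0,\infty)\to\R$ let
$$\lambda_F(n)=\sum_{e\mid n}\tilde\mu(e)F\Big(\frac{\log e}{\log N}\Big).$$
A {\em basic weight} is a function of one of the following two forms:
\begin{itemize}
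\item $B\lambda_{F_1}\cdots\lambda_{F_\alpha}$ with $\alpha\le4$, whose {\em level} is $\sum_a\max\operatorname{supp}F_a$;
\item $\Lambda_z(n)=\prod_{w<p\le z}(1-1/p)^{-1}1_{p\nmid n}$, whose level is $0$.
\end{itemize}

\begin{lem}\label{gy}
Let $\nu_1,\ldots,\nu_m$ be basic weights of total level at most $1/5$, and let $w$ be large in terms of $m$. Let $\psi_i=W\ell_i+b_i$, where
\begin{itemize}
\item $\ell_i$ is a linear form on $\Z^v$ with coefficients in $\{0,1\}$ and first coefficient $1$;
\item $1\le b_i\le(\log N)^2$, $(b_i,W)=1$, and the pairs $(\ell_i,b_i)$ are distinct.
\end{itemize}
Let $\Omega\subset[-2N,2N]^v$ be convex, with $N\le\ell_i\le2N$ on $\Omega$. Then, uniformly in $\Omega$ and the $b_i$,
$$\sum_{y\in\Omega\cap\Z^v}\prod_i\nu_i(\psi_i(y))=\SS\cdot\Big(\operatorname{vol}(\Omega)\prod_ic(\nu_i)+o(N^v)\Big).$$
The constant $c(\nu_i)$ depends only on the functions defining $\nu_i$, and
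$$c(B\lambda_F\lambda_G)=\int_0^\infty F'G',\qquad c(\Lambda_z)=1 .$$
The number $\SS$ depends only on the forms $\psi_i$, and $1\ll\SS=\exp(O_m(\Sigma+1/w))$. Here $\Sigma$ is the sum of $1/p$ over the primes $p>w$ dividing $b_i-b_j$ for some $i\neq j$ with $\ell_i=\ell_j$.
\end{lem}

The proof is in the Appendix. For $v=1$ the bound on $\SS$ gives $\SS\ll\sum_{i<j}\sigma(b_i-b_j)$, where $\sigma(n)=\prod_{p\mid n}(1+C'/p)$ and $C'=C'(m)$. Since $\sum_{n\le Y}\sigma(n)\ll Y$, we obtain
\begin{equation}\label{avg}
\sum_{\substack{b_1,\ldots,b_m\le WM+1\\ \text{distinct, coprime to }W}}\SS\ll_{w,m}M^m .
\end{equation}

\subsection{Maynard's weights are Gowers uniform}
Let $s=s(D,d)$ be given by Lemma \ref{pet}, and put $\theta=4^{-s}/10$. For $f\in L^2([0,\infty)^K)$ of compact support, let $J_i(f)$ be the squared $L^2$ norm of $\int f\,du_i$.

By \cite[Proposition 4.3]{May1}, the supremum of $\sum_iJ_i(f)/\|f\|_2^2$ over $f$ supported in $\{\sum u_i\le1\}$ tends to infinity with $K$. Rescaling the simplex by $\theta$ multiplies this supremum by $\theta$, and each $J_i$ is continuous in $L^2$ on the simplex. So for $K\ge K_0(k,\theta)$ there is a finite sum $f=\sum_j\prod_{i=1}^Kf_{j,i}(u_i)$ of products of smooth functions, each product supported in a box inside $\{\sum u_i\le\theta\}$, such that
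$$\|f\|_2=1,\qquad\sum_iJ_i\ge k+1,\qquad J_i:=J_i(f)\le1 .$$
Put $F_{j,i}(u)=\int_u^\infty f_{j,i}$. For $H=\{h_1<\cdots<h_K\}\subset[M]$, $M\le\log N$ and $t\in I$, write $n_i=W(t+h_i)+1$. Following \cite{Pol}, define
$$\varpi_H(t)=B^K\Big(\sum_j\prod_i\lambda_{F_{j,i}}(n_i)\Big)^2,\qquad
\varpi_{H,i}(t)=B^{K-1}\Big(\sum_jF_{j,i}(0)\prod_{i'\ne i}\lambda_{F_{j,i'}}(n_{i'})\Big)^2 .$$
Both are linear combinations of products of basic weights of total level at most $2\theta$. The corresponding combinations of the constants $\prod c(\nu)$ equal $1$ and $J_i$ respectively. If $n_i$ is prime, then $\varpi_H=B\varpi_{H,i}$.

Call $H$ {\em typical} if the sum of $1/p$, over the primes $p>w$ dividing some nonzero difference of elements of $H$, is at most $w^{-1/2}$. Two random distinct elements of $[M]$ are congruent modulo $p$ with probability at most $1/p$. By Markov's inequality, the proportion of atypical $H$ is at most $K^2w^{-1/2}$.

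\begin{prop}\label{unif}
Let $\delta_1>0$. If $w$ is large, and $N$ is large in terms of $w$, then for all typical $H$ and all $i$,
$$\E_t\varpi_H\le2,\qquad\|\varpi_H-1\|_s\le\delta_1,\qquad\|\varpi_H1_\PP(n_i)-J_i\|_s\le\delta_1 .$$
\end{prop}

\begin{proof}
{\bf Step 1.} {\em The model weight.} Put $v_i=\varpi_{H,i}\Lambda_z(n_i)\ge0$. Expand $\|v_i-J_i\|_{2s}^{4^s}$ as a sum over the subsets $V\subset\{0,1\}^{2s}$. Apply Lemma \ref{gy} to the forms $W(t+\omega\cdot h+h_{i'})+1$, with $\omega\in V$ and $i'\in[K]$, on the convex set where all $t+\omega\cdot h$ lie in $[N+1,2N]$. The total level is at most $2\theta\cdot4^s=1/5$. Since $H$ is typical, $\SS=1+O(w^{-1/2})$ for each $V$, so the main terms cancel. The same argument applies to $\varpi_H$, and we get
\begin{equation}\label{model}
\|\varpi_H-1\|_{2s}^{4^s}+\|v_i-J_i\|_{2s}^{4^s}\ll w^{-1/2}+o(1),
\end{equation}
with an implied constant independent of $w$ and $C$. This proves the first two assertions.

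Let $g=\varpi_H1_\PP(n_i)-v_i$. Then $|g|\le(1+J_i)\nu$, where $\nu=(\varpi_H+v_i)/(1+J_i)$. By \eqref{model}, $\|\nu-1\|_{2s}$ is as small as we wish. By Theorem \ref{inverse} it remains to prove that, for a suitable $C$,
\begin{equation}\label{orth}
\E_{t\in I}\,g(t)\Psi(a^ty)=o(1),
\end{equation}
uniformly over a given finite family of nilmanifolds and over $\Psi$ of bounded Lipschitz norm.

\medskip
{\bf Step 2.} {\em Proof of \eqref{orth}.} We have $\log n_i=\log N+O_w(1)$ and $\E_t\varpi_H\le2$. Also $\varpi_{H,i}\le N^{o(1)}$, so higher prime powers are negligible. Hence, with an error $o(1)$ in mean, we may replace $g$ by
$$\varpi_{H,i}\cdot\Big(\frac{\varphi(W)}W\Lambda-\Lambda_z\Big)(n_i).$$
Expand $\varpi_{H,i}$ as $B^{K-1}$ times a sum over tuples of divisors, with bounded coefficients. Each tuple either contributes nothing or restricts $n_i$ to one class modulo $Wq$. Here $q\le N^{2\theta}$ is the least common multiple of the tuple, and $(q,W)=1$. Each $q$ arises from at most $\tau(q)^{2K}$ tuples.

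If the class is not reduced, then a prime $p\mid q$ divides both $n_i$ and some $n_{i'}$. So $p\mid h_i-h_{i'}$ and $w<p\le z$. Then $\Lambda_z$ vanishes on the class, and $\Lambda$ is supported there on powers of $p$. These classes contribute $o(1)$ in total.

For a reduced class we use Theorem \ref{bv} with $x=3WN$ and a large $E$. This fixes $C\ge E$. On the class,
$$\frac{\varphi(W)}W\cdot\frac{WqP}{\varphi(WqP)}1_{(n,P)=1}=\Lambda_z(n)\prod_{p\mid q,\ p>z}\Big(1-\frac1p\Big)^{-1}=\Lambda_z(n)\Big(1+O\Big(\frac{\log N}z\Big)\Big).$$
Since $G$ is divisible, $\Psi(a^ty)$ is a nilsequence in $n=n_i$ on the same nilmanifold. The indicator function of the range of $n$ is an integral of characters $\exp(2\pi\ii\alpha n)$ of total mass $O(\log x)$, and multiplying by a character raises the dimension by one. So the sum over the class is
$$\ll\mathcal E(Wq)\log x+\frac Nq(\log N)^{2-E}.$$
Trivially $\mathcal E(Wq)\ll(x/q)\log x$. By the Cauchy--Schwarz inequality and Theorem \ref{bv},
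$$\sum_{q\le N^{2\theta}}\tau(q)^{2K}\mathcal E(Wq)\ll x(\log x)^{O_K(1)-E/2}.$$
So the reduced classes contribute $O_w((\log N)^{O_K(1)-E/2})$ to \eqref{orth}. This is $o(1)$ when $E$ is large in terms of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{sieve}}
Let $K_0$ and the weights be as above.

\medskip
{\bf Step 1.} {\em Inserting $\Phi_H$.} Let $\delta'=\delta/(4(K+k))$. Approximate $\Xi$ uniformly within $\delta'/6$ by a polynomial. Since $\C(D,d)$ is closed under multiplication, Lemma \ref{pet} gives
$$|\E_ta\Phi_H|\le\frac{\delta'}6\E_t|a|+O_{\Xi,\delta'}(\|a\|_s)$$
for every $a$. Take $w$ large and apply this to $a=\varpi_H-1$ and to $a=\varpi_H1_\PP(n_i)-J_i$. By Proposition \ref{unif}, for typical $H$ we have $\E_t|a|\le3$ and $|\E_ta\Phi_H|\le\delta'$. As $\sum_iJ_i\ge k+1$,
$$\E_t\,\varpi_H\Big(\sum_i1_\PP(n_i)-k\Big)\Phi_H\ge\E_t\Phi_H-\frac\delta4 .$$
We may assume $K^2w^{-1/2}\le\delta/4$. Redefine $\Phi_H=0$ for atypical $H$. Then
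\begin{equation}\label{pos}
\E_H\E_t\,\varpi_H\Big(\sum_i1_\PP(n_i)-k\Big)\Phi_H\ge\frac\delta2 .
\end{equation}
From now on $w$ is fixed.

\medskip
{\bf Step 2.} {\em Excluding other primes.} Let $Z_H(t)$ be the number of primes $Wt+b$ with $2\le b\le WM+1$ and $b\notin WH+1$. Choose a smooth $F$ supported in $[0,\theta]$ with $F(0)=1$. Then $1_\PP(Wt+b)\le\lambda_F(Wt+b)^2$, and only $b$ coprime to $W$ matter. Lemma \ref{gy} with $K+1$ forms, together with \eqref{avg}, gives
$$\E_H\E_t\,\varpi_HZ_H\ll_wM/B\ll_w\ep_0 .$$
Choose $\ep_0$ so that the left side is at most $\delta/(4K)$. By \eqref{pos},
\begin{equation}\label{pos2}
\E_H\E_t\,\varpi_H\Big(\sum_i1_\PP(n_i)-k-KZ_H\Big)\Phi_H\ge\frac\delta4 .
\end{equation}
If a term in \eqref{pos2} is positive, then $\Phi_H(t)>0$, $Z_H(t)=0$, and more than $k$ of the $n_i$ are prime. So $t$ belongs to the set $\mathcal G$ that we have to count.

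\medskip
{\bf Step 3.} {\em Counting.} If $|H\cap H'|=j$, then $B^{-j}\varpi_H\varpi_{H'}$ is a linear combination of products of $2K-j$ basic weights, of total level at most $4\theta$. By Lemma \ref{gy} and \eqref{avg},
$$\E_t(\E_H\varpi_H)^2\ll_w\sum_{j=0}^K(B/M)^j\ll(\log N/M)^K .$$
By \eqref{pos2}, $\delta/4\le K\,\E_t1_{\mathcal G}\E_H\varpi_H$. The Cauchy--Schwarz inequality now gives $|\mathcal G|\gg N(M/\log N)^K$. \qed

\section{Proofs of the main results}

Let $S$ and $Q_1,\ldots,Q_l$ be as in Theorem \ref{thmA}, and put
$$G_m=1_A\prod_{i=1}^l1_A\circ S^{Q_i(m)} .$$

\subsection{Bernoulli strings of primes}

\begin{prop}\label{strings}
Let $f:X\to[0,1]$ be measurable, $\beta\in\R$ and $\delta_0\in(0,1)$. Suppose that for all large $w$,
\begin{equation}\label{star}
\liminf_{N\to\infty}\frac1N\#\Big\{t\in I:\int fG_{w!\,t}\,d\mu\ge\beta\Big\}\ge\delta_0 .
\end{equation}
Let $\T$ be a finite set of transformations which commute with $S$ and include the identity. Let $k\ge2$ and $\eta>0$. Call $n$ {\em good} if there is $\bar g:X\to[0,1]$ such that the functions $g_j=G_{p_{n+j}-1}$, $j\in[k]$, satisfy:
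\begin{enumerate}
\item[(a)] $\int f\bar g\,d\mu\ge\beta-\eta$, and $\int fg_j\,d\mu\ge\beta-\eta$ for all $j$;
\item[(b)] $g_1-\bar g,\ldots,g_k-\bar g$ are $(\T,\eta)$-Bernoulli;
\item[(c)] $\int g_1\cdots g_k\,d\mu\ge\int\bar g^k\,d\mu-\eta$.
\end{enumerate}
Then the set of good $n$ is $k$-rich.
\end{prop}

\begin{proof}
{\bf Step 1.} {\em The side condition.} Let $D=k(l+1)$. Take $\eta',K_1$ from Lemma \ref{exch} and $K_0$ from Theorem \ref{sieve}, and let $K=\max(K_0,K_1)$. For $W=w!$, a $K$-element set $H$ and $t\in\Z$, consider the family $(G_{W(t+h)})_{h\in H}$. The integrals \eqref{hom} of this family are sequences of $t$ in $\C(D,d)$, because the elements of $\T$ commute with $S$. So are the integrals $\int fG_{W(t+h)}\,d\mu$.

Let $\Xi$ be a product of continuous cutoffs, chosen so that the function $\Phi_H=\Xi(\text{these integrals})$ has two properties:
\begin{itemize}
\item $\Phi_H(t)=1$ if the family is $(k,\T,\eta'/2)$-homogeneous and $\int fG_{W(t+h)}\,d\mu\ge\beta$ for all $h\in H$;
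\item if $\Phi_H(t)>0$, then the family is $(k,\T,\eta')$-homogeneous and $\int fG_{W(t+h)}\,d\mu\ge\beta-\eta$ for all $h\in H$.
\end{itemize}
The function $\Xi$ does not depend on $W$ or $H$.

\medskip
{\bf Step 2.} {\em The side condition often holds.} For each $\rho\le k$, colour the $\rho$-element subsets of a family of functions by the integer parts of $2/\eta'$ times the numbers \eqref{hom}, for all $R_1,\ldots,R_\rho\in\T$. By Ramsey's theorem there is $L=L(k,|\T|,\eta',K)$ such that any $L$ functions with values in $[0,1]$ include $K$ which are $(k,\T,\eta'/2)$-homogeneous.

Put $M_0=\lceil8L/\delta_0\rceil$, and let $M_0\le M\le\log N$. Let $Y_t$ be the set of $h\in[M]$ with $\int fG_{W(t+h)}\,d\mu\ge\beta$. For large $w$ and then large $N$, \eqref{star} gives $\E_t|Y_t|\ge\delta_0M/2$. So $|Y_t|\ge\delta_0M/4$ for a proportion at least $\delta_0/4$ of the $t\in I$. For such $t$, a random $L$-element subset of $[M]$ lies in $Y_t$ with probability at least $(\delta_0/8)^L$. In that case one of its $K$-element subsets has $\Phi_H(t)=1$. Therefore
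$$\E_H\E_t\Phi_H(t)\ge\delta:=\frac{\delta_0}4\Big(\frac{\delta_0}8\Big)^L\binom LK^{-1},$$
and $\delta$ does not depend on $w$.

\medskip
{\bf Step 3.} {\em Conclusion.} Fix a large $w$ and apply Theorem \ref{sieve}. For each pair $(t,H)$ that it provides, $n=\pi(Wt+1)$ is good. Indeed, $p_{n+j}-1=W(t+h_j)$ with distinct $h_j\in H$, and Lemma \ref{exch} applies with $\bar g=\E_{h\in H}G_{W(t+h)}$.

Taking $M=M_0$, we get infinitely many good $n$ with $p_{n+k}-p_{n+1}\le WM_0$. Taking $M=\lfloor\ep_0\log N\rfloor$, we get $\gg N$ values of $t$. Each $n$ comes from at most $M$ of them, because $Wt+1<p_{n+1}\le W(t+M)+1$. So for every large $N$ there are $\gg N/\log N$ good $n$ with $n\le\pi(2WN+1)\ll N/\log N$. Hence the good $n$ have positive lower density.
\end{proof}

We shall use the following observation. If
\begin{equation}\label{mean}
\lim_{N\to\infty}\E_{t\in I}\int fG_{Wt}\,d\mu\ge\gamma\quad\text{for all }W\in\N,
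\end{equation}
then \eqref{star} holds with $\beta=\gamma-\ep$ and $\delta_0=\ep$, for any $0<\ep<\gamma$. This is because the integrals lie in $[0,1]$.

\subsection{Proof of Theorem \ref{thmA}}
Let $F_n=\prod_i1_A\circ T_i^n$, and let $f$ be the limit of $\E_{j\in[k]}F_{n+j}$ given by Theorem \ref{erg}(2).

\medskip
{\bf Step 1.} {\em The structured part.} Let $c_1=c(\mu(A)/2,\kappa,1)$ be as in Theorem \ref{erg}(3), and let $A''=\{x\in A:f(x)<c_1\}$. If $\mu(A'')\ge\mu(A)/2$, then that theorem gives $\int_{A''}f\,d\mu\ge c_1$, which is impossible. So $A'=A\setminus A''$ has measure at least $\mu(A)/2$. Since $fG_m\ge c_11_{A'}\prod_i1_{A'}\circ S^{Q_i(m)}$, condition \eqref{mean} holds with
$$\gamma=c_1\,c(\mu(A)/2,l,d).$$
In the special case at the end of the theorem, the limit in \eqref{mean} is $\int_A\E(1_A|\mathcal A)\E(1_A|\mathcal B)\,d\mu$. Here $\mathcal A$ and $\mathcal B$ are the invariant $\sigma$-algebras of $T_1$ and $S^W$. By Theorem \ref{erg}(4) we can then take $\gamma=\mu(A)^3$.

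\medskip
{\bf Step 2.} {\em Disjointness.} Let $0<\ep<\gamma$. Choose $k$ so large that $\|\E_{j\in[k]}F_{n+j}-f\|_2\le\ep$ for all $n$, and that Lemma \ref{disj} holds with some $\eta\le\ep$. Apply Proposition \ref{strings} with $\T=\T_k$ and $\beta=\gamma-\ep$. If $n$ is good, then by (b), Lemma \ref{disj} and (a),
$$\E_{j\in[k]}\int F_{n+j}G_{p_{n+j}-1}\,d\mu\ge\E_{j\in[k]}\int F_{n+j}\,\bar g\,d\mu-\ep\ge\int f\bar g\,d\mu-2\ep\ge\gamma-4\ep .$$
So some $n'\in\{n+1,\ldots,n+k\}$ satisfies $\int F_{n'}G_{p_{n'}-1}\,d\mu\ge\gamma-4\ep$. These $n'$ have positive lower density, and $\ep$ was arbitrary. \qed

\subsection{Proof of Theorem \ref{thmB}}
Put $\ep'=\ep/10$ and $\gamma=\mu(A)^{l+1}$, and decompose $c(m)$ as in Theorem \ref{bhk}(1) with error $\ep'$. Let $q$ be the number of connected components of $Y$, and let $Y_0$ be the component containing $y$. For every multiple $W$ of $q$, the system $(Y_0,a^W)$ is uniquely ergodic, and its invariant measure is the Haar measure $m_0$; see \cite[Chapter 11]{HK}.

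By Theorem \ref{bhk}(2) there is $t$ with $c(qt)>\gamma-\ep'$ and $|e_2(qt)|<\ep'$. Hence the open set $U=\{y'\in Y_0:\Psi(y')>\gamma-3\ep'\}$ is nonempty. If $q\mid W$, then $c(Wt)\ge\gamma-5\ep'$ for a proportion at least $m_0(U)-o(1)$ of the $t\in I$. This gives \eqref{star} for $S=T$, $Q_i(m)=im$, $f=1$, $\beta=\gamma-\ep/2$ and $\delta_0=m_0(U)/2$. Apply Proposition \ref{strings}(a) with $\eta=\ep/4$. \qed

\subsection{Proofs of Theorem \ref{thmC} and Corollary \ref{corTop}}
By Theorem \ref{erg}(3), condition \eqref{mean} holds with $f=1$ and $\gamma=c(\mu(A),l,d)$. Apply Proposition \ref{strings} with $\beta=\gamma/2$ and a small $\eta$. For good $n$, parts (a) and (c) and Jensen's inequality give
$$\int g_1\cdots g_k\,d\mu\ge(\gamma/2-\eta)^k-\eta>(\gamma/3)^k .$$
This proves Theorem \ref{thmC}.

For the corollary, fix $q_1,\ldots,q_l$. Let $O_k$ be the set of $x$ for which there is $n\ge k$ such that all the points $T^{q_i(p_{n+j}-1)}x$, with $i\in[l]$ and $j\in[k]$, are at distance less than $1/k$ from $x$. The set $O_k$ is open. It is dense, by Theorem \ref{thmC} applied to small balls and an invariant measure, which has full support. Let $X_0$ be the intersection of the sets $O_k$ over all $k$ and all families of polynomials.

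For $x\in X_0$ and a neighbourhood $U$ of $x$, the set of $n$ with $T^{q_i(p_n-1)}x\in U$ for all $i$ contains arbitrarily long intervals. So it has infinite intersection with the syndetic set of returns of $z$ to any neighbourhood of $z$. \qed

\subsection{Proof of Theorem \ref{thmD}}
By approximation and linearity we may assume that $f_i=1_{A_i}$, and that $g$ is real with $|g|\le1$. Given $\ep>0$, take $k$ and $\eta$ from Lemma \ref{disj}.

\medskip
\noindent{\bf Claim.} {\em For all but $o(N)$ of the $n\le N$, the functions $g\circ S^{p_{n+j}}$, $j\in[k]$, are $(\T_k,\eta)$-Bernoulli.}
\medskip

Fix $j_1<\cdots<j_\rho$ in $[k]$ and $R_1,\ldots,R_\rho\in\T_k$. The functions $g_a=g\circ R_a$ are orthogonal to the eigenfunctions of $S$. For $\rho=1$ the integral to be bounded is zero. For $\rho\ge2$ it equals
$$c(u)=\int g_1\prod_{a=2}^\rho g_a\circ S^{u_a}\,d\mu,\qquad u_a=p_{n+j_a}-p_{n+j_1}.$$
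Let $U=\lfloor C\log N\rfloor$. Since $p_{N+k}\ll N\log N$, all but $O(kN/C)$ of the $n\le N$ have $u\in[U]^{\rho-1}$.

Fix the differences $u_a-u_2$ and average over $u_2\in[U]$. The average of $c(u)^2$ is at most
$$\big\|\E_{m\in[U]}(g_1\otimes g_1)\circ(S\times S)^{-m}\big\|_2=o(1).$$
So $|c(u)|>\eta$ for only $o(U^{\rho-1})$ vectors $u\in[U]^{\rho-1}$.

By the upper bound sieve \cite[Theorem 5.7]{HR}, a given $u$ occurs for $O(\SS(u)N(\log N)^{1-\rho})$ values of $n$, where $\SS(u)$ is the Hardy--Littlewood singular series. As in \eqref{avg}, $\sum_u\SS(u)^2\ll U^{\rho-1}$. By the Cauchy--Schwarz inequality, the vectors with $|c(u)|>\eta$ account for $o(N)$ values of $n$. Since $C$ is arbitrary, the Claim follows.

Now let $F_n$ be as in Lemma \ref{disj}. By that lemma and the Claim, uniformly in $A_0$,
$$\Big|\E_{n\in[N]}\int F_n\cdot g\circ S^{p_n}\,d\mu\Big|=\Big|\E_{n\in[N]}\E_{j\in[k]}\int F_{n+j}\cdot g\circ S^{p_{n+j}}\,d\mu\Big|+o(1)\le\ep+o(1).$$
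So the averages tend to $0$ in $L^1$, and hence in $L^2$. If $S$ is weakly mixing, apply this to $g-\int g\,d\mu$ and use Theorem \ref{erg}(2). \qed

\appendix
\section{Divisor sums}

We prove Lemma \ref{gy} by the Fourier method of \cite[Appendix D]{GT} and \cite{Pol}, keeping track of the total level. Call $p>w$ {\em exceptional} if it contributes to $\Sigma$. Exceptional primes are at most $(\log N)^2\le z$.

No prime $p\le w$ divides any $\psi_i(y)$. For $p>w$ and $y$ uniform modulo $p$, the event $p\mid\psi_i(y)$ has probability $1/p$. Two such events occur together with probability at most $1/p^2$, unless $p$ is exceptional. Hence
$$\SS=\prod_{p>w}(1-1/p)^{-m}\,\mathrm{Prob}\big(p\nmid\psi_i(y)\text{ for all }i\big)$$
satisfies the stated bounds. Since $\SS\gg1$, errors of size $o(N^v)$ are acceptable.

\subsection{Reduction to local densities}
Expand each $\lambda_F$ as a sum over divisors. Write each $\Lambda_z$ as a constant times $\sum\tilde\mu(e)$, over the divisors $e$ of both $\psi_i(y)$ and $P'=\prod_{w<p\le z}p$. Put $\varrho=1/(2C)$ and $N_1=N^{1/(10m)}$. By Rankin's trick,
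$$\sum_{e\mid P',\ e>N_1}\frac1e\le N_1^{-\varrho}\prod_{p\le z}(1+p^{\varrho-1})=N_1^{-\varrho}N^{o(1)} .$$
All the weights are $N^{o(1)}$, and each $e$ divides $\psi_i(y)$ for $O_w(N^v/e)$ points $y\in\Omega$. So we may restrict the divisors attached to $\Lambda_z$ to $e\le N_1$, with a power saving error.

There now remain at most $N^{3/10}$ tuples $\mathbf e$ of divisors, each with product at most $N^{3/10}$. Let $\rho(\mathbf e)$ be the density of the set of $y\in\Z^v$ satisfying the corresponding divisibility conditions. This set has $\rho(\mathbf e)\operatorname{vol}(\Omega)+O(N^{v-7/10})$ points in $\Omega$, so the total error is $O(N^{v-2/5+o(1)})$. Since $\rho(\mathbf e)\le1/\operatorname{lcm}(\mathbf e)$, Rankin's trick also lets us remove the restriction $e\le N_1$ from the main term, again with a power saving error.

\subsection{The Euler product}
For each function $F_{i,a}$ occurring in $\nu_i$, write
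$$F_{i,a}(u)=\int_\R\exp(-u(1+\ii\xi))\widehat F_{i,a}(\xi)\,d\xi\qquad(u\ge0),$$
with $\widehat F_{i,a}$ rapidly decreasing. Put $\sigma_{i,a}=(1+\ii\xi_{i,a})/\log N$. Apart from the normalizing constants of the weights, the main term is
$$\operatorname{vol}(\Omega)\int\prod_{p>w}E_p\prod_{i,a}\widehat F_{i,a}(\xi_{i,a})\,d\xi_{i,a},\qquad E_p=\E_{y\bmod p}\prod_i\big(1-\gamma_{i,p}1_{p\mid\psi_i(y)}\big).$$
Here $\gamma_{i,p}=1-\prod_a(1-p^{-\sigma_{i,a}})$ for a weight of the first form, and $\gamma_{i,p}=1_{p\le z}$ for $\Lambda_z$. The Euler product converges absolutely and is $(\log N)^{O(1)}$. So we may assume that all $|\xi_{i,a}|\le(\log N)^{1/2}$.

For $\Lambda_z$ let $Z_{i,p}=1-\gamma_{i,p}/p$. For the other weights let
$$Z_{i,p}=\prod_{J\ne\emptyset}\big(1-p^{-1-\sigma_{i,J}}\big)^{(-1)^{|J|+1}},\qquad\sigma_{i,J}=\sum_{a\in J}\sigma_{i,a}.$$
In both cases $Z_{i,p}=1-\gamma_{i,p}/p+O(p^{-2})$. For $p>(\log N)^2$ it follows that $E_p/\prod_iZ_{i,p}=1+O(p^{-2})$. For $w<p\le(\log N)^2$ this ratio differs by $O((\log N)^{-1/2}\log p/p)$ from its value at $\sigma=0$, and that value is the factor of $\SS$ at $p$. Hence
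$$\prod_{p>w}E_p=(1+o(1))\,\SS\prod_i\prod_{p>w}Z_{i,p}.$$

For $\Lambda_z$ the inner product cancels the normalizing constant exactly. For the other weights, the pole of the zeta function gives
$$\prod_{p>w}(1-p^{-1-\sigma_{i,J}})=(1+o(1))\,\sigma_{i,J}\frac W{\varphi(W)} .$$
The exponents $(-1)^{|J|+1}$ sum to $1$, so
$$B\prod_{p>w}Z_{i,p}=(1+o(1))\prod_{J\neq\emptyset}\Big(\sum_{a\in J}(1+\ii\xi_{i,a})\Big)^{(-1)^{|J|+1}} .$$
The product on the right grows at most polynomially in $\xi$. Let $c(\nu_i)$ be its integral against $\prod_a\widehat F_{i,a}$. The asymptotic formula follows. For two factors,
$$c(B\lambda_F\lambda_G)=\iint\frac{(1+\ii\xi)(1+\ii\xi')}{2+\ii\xi+\ii\xi'}\widehat F(\xi)\widehat G(\xi')\,d\xi\,d\xi'=\int_0^\infty F'G' .$$
This completes the proof of Lemma \ref{gy}. \qed

\end{document}
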